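# Round models for spaces of Hopf links: a sharp threshold between three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyd and Bregman determined the homotopy type of the space of smooth Hopf links in $\mathbb R^3$ by showing that it is equivalent to the subspace of round links. We extend this equivalence to split unions of up to three Hopf links and any number of unknots. We also show that three cannot be replaced by four. With at least four Hopf links and sufficiently many pieces, the space of round links is disconnected: it contains links that can be pulled apart smoothly, but not through round circles.

## 1. Introduction

Let $L_{m,n}$ be the split union of $m$ Hopf links and $n$ unknots, with $m+n\ge1$. We call these sublinks its *pieces*. For $M=\mathbb R^3$ or $S^3$, let $\mathcal E(L;M)$ be the space of unparametrised smooth links in $M$ isotopic to $L$. Let $\mathcal R(L;M)$ be the subspace of links whose components are round circles. We ask when the inclusion
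$$\iota\colon \mathcal R(L_{m,n};M)\hookrightarrow \mathcal E(L_{m,n};M)$$
is a homotopy equivalence.

### Previous results

* Hatcher [H, Appendix] proved this for one unknot.
* Brendle and Hatcher [BH] proved it for $m=0$ and all $n$. Freedman and Skora [FS] had shown that pairwise unlinked round circles form an unlink.
* Boyd and Bregman [BB1] proved it for $(m,n)=(1,0)$ and deduced $\mathcal E(L_{1,0};\mathbb R^3)\simeq S^3/Q_8$.

To my knowledge no other case was known. On fundamental groups, Damiani and Kamada [DK] defined the *ring group* $R_{m,n}$, the fundamental group of the standard component of $\mathcal R(L_{m,n};\mathbb R^3)$, and presented $R_{1,0}$ and $R_{1,1}$. The smooth *motion group* $\pi_1\mathcal E(L_{m,n};\mathbb R^3)$ is computed in [BB2]. Smooth spaces of parametrised links are studied in [HK].

### New results

The *linking graph* of a link has a vertex for each component and an edge for each pair with nonzero linking number.

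**Theorem A.** *If $m\le3$, then $\iota$ is a homotopy equivalence for every $n$. Moreover, $\mathcal R(L_{m,n};M)$ consists of all round links with the same linking graph as $L_{m,n}$.*

Thus for $m\le 3$ the smooth space is equivalent to an explicit semialgebraic manifold of dimension $12m+6n$, and hence to a finite complex. In these cases the ring group is the motion group.

**Theorem B.** *There is an integer $N_0$ such that $\mathcal R(L_{m,n};M)$ is disconnected whenever $m\ge4$ and $m+n\ge N_0$. The number of components of $\mathcal R(L_{4,n};M)$ tends to infinity with $n$.*

Since $\mathcal E$ is connected, the threshold is sharp.

**Corollary.** *The map $\iota$ is a homotopy equivalence for all $n$ if and only if $m\le3$.*

Part of Theorem A survives beyond the threshold.

**Proposition C.** *For $M=\mathbb R^3$ and all $m,n$, the map $\iota$ has a right homotopy inverse.*

The proof gives no numerical value for $N_0$. The finitely many pairs with $m\ge4$ and $m+n<N_0$ are not decided here.

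### Method

A round circle in $S^3$ spans a plane in $\mathbb R^4$, and each Hopf link gives a point of the 4-ball where two planes cross. The shrinking method of [FS, BH] cannot pass these points. If there are at most three, we flatten the ball towards their affine span until a round splitting sphere appears. Four points can span a tetrahedron, and we trap a rigid weaving of lines in it.

The use of sphere systems follows [BH, BB2]. The idea that a dense configuration is nearly determined by orientation signs is familiar from order types [G+]. Split links locked by a different constraint, length and thickness, were found by Coward and Hass [CH].

## 2. Rounding along splitting spheres

Identify $\mathbb R^3$ with $S^3\setminus\{\infty\}$ by stereographic projection. Let $Y\subset S^3$ be a finite disjoint union of smooth circles and 2-spheres. Write $\mathcal E(Y)$ for the space of submanifolds isotopic to $Y$, and $\mathcal R(Y)$ for the subspace where all components are round. Write $\mathcal E(Y;U)$ and $\mathcal R(Y;U)$ for those contained in an open set $U$. Call $Y$ *roundable* if $\mathcal R(Y)\to\mathcal E(Y)$ is a weak equivalence.

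We use isotopy extension, the fact that these spaces have CW homotopy type, and the following results.

**(Q1)** The inclusion $O(3)\to \mathrm{Diff}(D^3)$ is a homotopy equivalence [H]. Consequently the inclusion of the round closed balls in $S^3$ into the space of smooth closed balls is a weak equivalence. Both are equivalent to the subspace $SO(4)/SO(3)$ of hemispheres.

**(Q2)** The map $\mathcal R(L;\mathbb R^3)\to\mathcal E(L;\mathbb R^3)$ is a homotopy equivalence when $L$ is the unknot [H, Appendix] or the Hopf link [BB1, Theorem B].

**(Q3)** A levelwise weak equivalence of semi-simplicial spaces realises to a weak equivalence [GRW, §2.3].

**(Q4)** Let $Z$ be a Hausdorff space and $V$ a totally ordered set. For $z\in Z$ let $X(z)$ be a contractible simplicial complex with vertices in $V$. Suppose each set $Z_\sigma=\{z:\sigma\in X(z)\}$ is open, and put $X_p=\coprod_{|\sigma|=p+1}Z_\sigma$. Then $|X_\bullet|\to Z$ is a weak equivalence [GRW, §§2.2–2.3].

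We also use an elementary observation.

**(P)** Let $\tilde E\to E$ be a surjective fibre bundle, and let $\tilde R$ be the preimage of $R\subset E$. The inclusions $\tilde R\to\tilde E$ and $R\to E$ have the same homotopy fibres. So one is a weak equivalence if and only if the other is.

**Lemma 2.1.** *Let $U$ be $\mathbb R^3$ or an open round ball. Then $Y$ is roundable if and only if $\mathcal R(Y;U)\to\mathcal E(Y;U)$ is a weak equivalence.*

*Proof.* The space of pairs $(Y',p)$ with $p\notin Y'$ is a bundle over $\mathcal E(Y)$. Left multiplication in the group $S^3$ identifies it with $S^3\times\mathcal E(Y;\mathbb R^3)$, and its round part with $S^3\times\mathcal R(Y;\mathbb R^3)$. So (P) settles the case $U=\mathbb R^3$.

An open round ball is Möbius equivalent to the unit ball of $\mathbb R^3$. Rescaling compact families shows that passing from this ball to $\mathbb R^3$ is a weak equivalence on both $\mathcal E$ and $\mathcal R$. ∎

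For a link $L$ the fibre $S^3\setminus L$ is connected. So $\mathcal E(L;\mathbb R^3)$ is connected, and the notation agrees with Section 1.

**Lemma 2.2.** *Let $Y=L\cup\Sigma$, where $L$ is a link and $\Sigma$ is a union of spheres. Suppose that for each component $W$ of $S^3\setminus\Sigma$ the possibly empty link $L\cap W$ is roundable. Then $Y$ is roundable.*

*Proof.* Induct on the number of spheres. Choose one, $\partial D$, and let $Y_1,Y_2$ be the parts of $Y$ strictly inside and outside the ball $D$. They are roundable by induction.

Let $\mathcal T$ be the space of triples $(D',Y_1',Y_2')$, where $D'$ is a smooth ball, $Y_1'\in\mathcal E(Y_1)$ lies inside it, and $Y_2'\in\mathcal E(Y_2)$ lies outside it. Let $\mathcal T^r$ be the subspace where everything is round. Then $\mathcal T$ fibres over the smooth balls, and the Möbius group makes $\mathcal T^r$ a bundle over the round balls. The inclusion is a weak equivalence on bases by (Q1) and on fibres by Lemma 2.1. Hence $\mathcal T^r\to\mathcal T$ is a weak equivalence.

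The component of $(D,Y_1,Y_2)$ is a finite cover of $\mathcal E(Y)$, so (P) finishes the proof. ∎

A sphere *splits* a link if it misses the link and has components on both sides. For a split link $L$, let $\mathcal E_p$ be the space of tuples $(L',S_0,\dots,S_p)$, where $L'\in\mathcal E(L)$ and the $S_i$ are disjoint spheres splitting $L'$. Forgetting spheres makes $\mathcal E_\bullet$ a semi-simplicial space.

**Lemma 2.3.** *The augmentation $\epsilon\colon|\mathcal E_\bullet|\to\mathcal E(L)$ is a weak equivalence.*

*Proof.* We combine the usual innermost-disc surgery with the discretisation argument of [GRW]. Let $X(L')$ be the simplicial complex whose vertices are the spheres splitting $L'$, taken as actual submanifolds. Its simplices are the disjoint collections. We first show that it is contractible.

Given a finite subcomplex, choose a splitting sphere $S_*$ transverse to all its vertices. If some vertex meets $S_*$, consider all discs in $S_*$ bounded by an intersection circle with some vertex. Choose one, $D$, that is minimal under inclusion, and let its boundary come from the vertex $S$. By minimality, the interior of $D$ misses $S$, and $D$ misses every vertex disjoint from $S$.

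The disc $D$ cuts one side of $S$ into two balls, at least one of which contains a component of $L'$. Push the boundary of that ball slightly inwards. This gives a splitting sphere $S'$ that meets $S_*$ transversely in fewer circles than $S$ does. It is disjoint from $S$ and from all neighbours of $S$ in the subcomplex. Replacing $S$ by $S'$ is therefore a simplicial map contiguous to the inclusion. Repeating, we deform the subcomplex into the star of $S_*$.

Totally order the set of all spheres. By (Q4), the complexes $X(L')$ give a semi-simplicial space $X_\bullet$ and a map $j\colon|X_\bullet|\to|\mathcal E_\bullet|$ such that $\epsilon j$ is a weak equivalence.

Let $D_{p,r}\subset\mathcal E_p\times_{\mathcal E(L)}X_r$ consist of the tuples in which all $p+r+2$ spheres are disjoint. It has projections $a\colon|D_{\bullet\bullet}|\to|\mathcal E_\bullet|$ and $b\colon|D_{\bullet\bullet}|\to|X_\bullet|$. The complex of splitting spheres disjoint from given $S_0,\dots,S_p$ is contractible, since a close parallel copy of $S_0$ cones off any finite subcomplex. So $a$ is a weak equivalence by (Q4) and (Q3).

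Linear interpolation in the simplex spanned by all $p+r+2$ spheres gives $a\simeq jb$. Since $jb$ and $\epsilon j$ are weak equivalences, so are $j$ and $\epsilon$. ∎

**Proof of Proposition C.** By (Q2), assume $m+n\ge2$. A *separating system* is a system of spheres with at most one piece in each complementary region. Let $\mathrm{Sep}_p$ be the space, defined in [BB2], of links with $p+1$ disjoint separating systems. Theorem B of [BB2] states that $|\mathrm{Sep}_\bullet|\to\mathcal E(L_{m,n};\mathbb R^3)$ is a homotopy equivalence.

Each component of $\mathrm{Sep}_p$ finitely covers a component of some $\mathcal E(L'\cup\Sigma;\mathbb R^3)$. By (Q2), Lemmas 2.1 and 2.2, and (P), the inclusion of the fully round subspace $\mathrm{Sep}^r_p$ is a weak equivalence. By (Q3), so is the composite $|\mathrm{Sep}^r_\bullet|\to\mathcal R\to\mathcal E$. ∎

## 3. Proof of Theorem A

Let $B\subset\mathbb R^4$ be the closed unit ball. Each round circle in $S^3=\partial B$ spans an affine plane. The planes of two disjoint circles cannot share a line that meets $B$. So there are two possibilities.

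* The planes are disjoint in $B$, and the linking number is $0$.
* They meet transversely at one interior point, which we call a *node*. The circles then form a Hopf link: a Möbius transformation, acting projectively on $B$, moves the node to the origin and makes them great circles.

Let $\mathcal M=\mathcal M_{m,n}$ be the space of round links in $S^3$ whose linking graph consists of $m$ disjoint edges and $n$ isolated vertices. Such a link has $m$ nodes. Its pieces are the sublinks given by the components of the graph.

Put $q_0(x)=|x|^2-1$. Let $\mathcal Q$ be the convex set of polynomials $q$ of degree two on $\mathbb R^4$ with $q>q_0$ everywhere. For $q\in\mathcal Q$, the set $B_q=\{q\le0\}\subset B$ is empty, a point, or a solid ellipsoid.

### 3.1 The complex of cuts

Let $m\in\{2,3\}$ and $L\in\mathcal M$. A *cut* is an affine hyperplane that contains no node and has nodes on both sides. For a finite set $\sigma$ of cuts, put
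$$I(\sigma)=\bigcup_{h\ne h'\in\sigma}(h\cap h')\ \cup\bigcup_{h\in\sigma,\ P\text{ a plane of }L}(h\cap P).$$
Say that $q\in\mathcal Q$ *supports* $\sigma$ if $q<0$ at the nodes and $q>0$ on $I(\sigma)$. This condition is convex in $q$. For fixed $q$ and $\sigma$ it is open in $L$. Let $C(L)$ be the simplicial complex of sets $\sigma$ supported by some $q$.

**Lemma 3.1.** *The complex $C(L)$ is contractible.*

*Proof.* Let $\Pi$ be the affine span of the nodes, and let $\pi$ be orthogonal projection onto it. We first note a criterion.

(∗) *Suppose a quadratic polynomial $g\ge q_0|_\Pi$ on $\Pi$ is nonpositive at the nodes and positive on $I(\sigma)\cap\Pi$. Then $\sigma\in C(L)$.*

To see this, set
$$q(x)=q_0(x)+(1-\eta)(g-q_0)(\pi x)+T|x-\pi x|^2+\eta^2 .$$
For small $\eta>0$, this is negative at the nodes and positive on the compact set $I(\sigma)\cap\Pi\cap B$. For large $T$ it is then positive on $I(\sigma)\cap B$. Outside $B$ positivity is automatic.

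*Case 1: $\Pi$ is a line.* Each cut meets $\Pi$ in one point, lying in the convex hull of the nodes. Each plane of $L$ meets $\Pi$ in at most one point, since it cannot contain the node of another piece. By convexity of $B_q$ and (∗), a set of cuts is a simplex exactly when its points on $\Pi$ are distinct and lie on no plane of $L$. There are infinitely many permitted points, so every finite subcomplex can be coned off.

*Case 2: $\Pi$ is a plane.* Let $v_1,v_2,v_3$ be the nodes, with barycentric coordinates $s_1,s_2,s_3$ on $\Pi$. Let $\mathcal G$ be the convex set of quadratics $g\ge q_0|_\Pi$ that vanish at all three nodes. It contains $q_0|_\Pi-\sum q_0(v_i)s_i^2$.

For $g\in\mathcal G$, let $C(L,g)$ consist of those $\sigma$ with $g>0$ on $I(\sigma)\cap\Pi$. Then
$$C(L)=\bigcup_{g\in\mathcal G}C(L,g).$$
One inclusion is (∗). For the other, replace a supporting $q$ by $q|_\Pi-\sum q(v_i)s_i^2$.

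For each $\sigma$, the set $\{g:\sigma\in C(L,g)\}$ is open in $\mathcal G$ and convex. If each $C(L,g)$ is contractible, the realisation in (Q4) is therefore weakly equivalent both to $\mathcal G$ and, by (Q3), to $C(L)$. It remains to prove that $C(L,g)$ is contractible.

Fix $g$. The nodes lie on the boundary of the filled ellipse $F=\{g\le0\}\subset B$. The *trace* $P\cap F$ of a plane of $L$ is empty, a point, or a chord. Traces belonging to different pieces are disjoint. Let $T_i$ be the union of the two traces through $v_i$. It consists of $v_i$ and at most two chords starting there.

For some $i$, the other two nodes lie in the same component $J$ of $\partial F\setminus T_i$. Otherwise $T_1$ would contain a chord separating $v_2$ from $v_3$, and $T_2$ would contain a chord separating $v_1$ from $v_3$. These two chords would cross.

Take finitely many vertices of $C(L,g)$. Consider the chords they cut from $F$, together with all traces that are chords and are not part of $T_i$. Each of these chords misses the connected set $T_i$, so either both or neither of its endpoints lie in $J$.

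Choose a closed arc $J'\subset J$ whose interior contains the other two nodes and all those endpoints that lie in $J$. After a small perturbation, the chord $c$ joining the ends of $J'$ avoids the finitely many traces that are points. It misses $T_i$ and all the chords just considered, because their endpoints do not interleave with its own. It also separates $v_i$ from the other nodes. A hyperplane meeting $\Pi$ in the line of $c$ therefore cones off the given vertices. ∎

### 3.2 Splitting a family

Let $\mathcal M_p$ be the space of links in $\mathcal M$ together with $p+1$ ordered disjoint round splitting spheres.

**Proposition 3.2.** *Let $m\le3$ and $m+n\ge2$. Every map from a compact polyhedron $K$ to $\mathcal M$ lifts, up to homotopy, to $|\mathcal M_\bullet|$.*

*Proof.* Write the family as $L(k)$, $k\in K$.

*Step 1: choose ellipsoids.* We choose $q^k\in\mathcal Q$, continuous in $k$ and negative at the nodes.

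If $m=0$, take $q^k=q_0+2$. If $m=1$, with node $v(k)$, take $q^k=q_0+T|x-v(k)|^2+\eta$ with $T$ large and $\eta>0$ small. In both cases $q^k$ is positive on the plane of every isolated component, and there is at least one such component.

If $m\in\{2,3\}$, let $W_\sigma$ be the space of pairs $(L,q)$ such that $\sigma$ is a set of cuts for $L$ supported by $q$. It projects onto the open set $\{L:\sigma\in C(L)\}$. A partition of unity gives a section and the fibres are convex, so the projection is a homotopy equivalence.

By Lemma 3.1, (Q3) and (Q4), the realisation of $W_p=\coprod_{|\sigma|=p+1}W_\sigma$ maps to $\mathcal M$ by a weak equivalence. After a homotopy, our family lifts to it. This gives $q^k$ and a finite open cover $\{U_h\}$ of $K$, indexed by hyperplanes, such that $q^k$ supports $\{h:k\in U_h\}$. Here $U_h$ is the set where the barycentric weight of $h$ is positive. Choose compact sets $K_h\subset U_h$ whose interiors cover $K$.

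*Step 2: shrink until a circle degenerates.* Put $q^{k,s}=(1-s)q_0+sq^k$ and
$$\mu(k,s)=\max_P\ \min_{x\in P}q^{k,s}(x),$$
where $P$ runs over the planes of $L(k)$. The function $\mu$ is continuous, strictly increasing in $s$, and negative at $s=0$. So
$$s(k)=\max\{s\in[0,1]:\mu(k,s)\le0\}$$
is positive and continuous.

For $s\le s(k)$, the set $\{q^{k,s}\le0\}$ meets every plane. As there are at least two pieces, it is a nondegenerate ellipsoid. The nodes lie in its interior. Map it onto $B$ by the unique affine map with positive definite symmetric linear part. Let $L(k,s)$ be the intersection of $S^3$ with the images of the planes.

We have $L(k,0)=L(k)$, and $L(k,s)\in\mathcal M$ for $s<s(k)$. At $s=s(k)$ the components are still disjoint, but some isolated components may have become points. This happens exactly on the closed set $K_0=\{k:\mu(k,s(k))=0\}$. Off $K_0$ we have $s(k)=1$. If $m\le1$, then $K_0=K$.

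*Step 3: choose spheres.* For $k\in K_h$ with $s(k)=1$, the image of $h$ cuts out a round sphere $S_h(k)$ splitting $L(k,1)$. These spheres are disjoint for different $h$.

By compactness there is $d\in(0,1)$ that is a lower bound for the spherical distances between distinct components of $L(k,s(k))$. We may assume it also bounds from below the distances from these components to the spheres $S_h(k)$, wherever the latter are defined.

Cover $K_0$ by finitely many open sets $V_\beta\subset K$, on each of which some continuously chosen isolated component has diameter less than $d/10$. Choose distinct radii $r_\beta\in(d/5,d/4)$. For $k\in V_\beta$, let $S_\beta(k)$ be the sphere of radius $r_\beta$ about the spherical centre of that component.

Each $S_\beta(k)$ splits $L(k,s(k))$ and misses the spheres $S_h(k)$. Two of them are disjoint: either they are concentric, or their centres are more than $d/2$ apart.

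Take a partition of unity with supports in the sets $V_\beta$ and $\operatorname{int}K_h\setminus K_0$. For small $\eta>0$, over these compact supports, the chosen spheres also split the genuine links $L(k,(1-\eta)s(k))$. The spheres and their weights define a map $K\to|\mathcal M_\bullet|$ lifting this family, which is homotopic to the original one. ∎

**Proof of Theorem A.** By Lemma 2.1 we may work in $S^3$. Induct on $m+n$. The case of one piece follows from (Q2) and the first paragraph of this section. Let $m+n\ge2$.

Apply Proposition 3.2 with $K$ a point. Every link in $\mathcal M_{m,n}$ is then isotopic to a split union of two round links of the same kind with fewer pieces. By induction it is isotopic to $L_{m,n}$. Hence $\mathcal M=\mathcal R(L_{m,n})$.

Each component of $\mathcal E_p$ finitely covers some $\mathcal E(L'\cup\Sigma)$. Each region of $S^3\setminus\Sigma$ contains a proper subcollection of the pieces of $L'$, which is roundable by induction. By Lemma 2.2 and (P), $\mathcal M_p\to\mathcal E_p$ is a weak equivalence. By (Q3) and Lemma 2.3, so is the composite
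$$|\mathcal M_\bullet|\longrightarrow\mathcal R(L_{m,n})\xrightarrow{\ \iota\ }\mathcal E(L_{m,n}).$$

In particular $|\mathcal M_\bullet|$ is connected, so $\mathcal R$ is connected by Proposition 3.2, and $\iota$ is surjective on homotopy groups. Suppose a sphere in $\mathcal R$ is null-homotopic in $\mathcal E$. It lifts up to homotopy to $|\mathcal M_\bullet|$, and the lift is null-homotopic because the composite is a weak equivalence. So $\iota$ is also injective on homotopy groups. ∎

## 4. Construction of the locked links

### 4.1 Four lines in a tetrahedron

Let $\Delta\subset\mathbb R^3$ be the tetrahedron with vertices $v_i=(x_i,y_i,z_i)$ given by
$$v_1=(2,1,2),\quad v_2=(-1,2,-2),\quad v_3=(-2,-1,2),\quad v_4=(1,-2,-2).$$
They lie on the saddle $z=xy$. Let $s_1,\dots,s_4$ be the barycentric coordinates. Say that two lines *cross* if they are distinct and meet in $\operatorname{int}\Delta$.

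Put $d_1=(-1,0)$, $d_2=(0,-1)$, $d_3=(1,0)$, $d_4=(0,1)$. For $c>0$, define $a_i$ by
$$(x,y)=(x_i,y_i)+td_i,\qquad z=xy+3^ic\,t\qquad(t\in\mathbb R).$$
This is a straight line through $v_i$, because $x$ or $y$ is constant on it.

For $i=1,2,3$, the point $t=3$ of $a_i$ is the point $t=1$ of $a_{i+1}$. As $c\to0$, these three points tend to $(-1,1,-1)$, $(-1,-1,1)$ and $(1,-1,-1)$. The barycentric coordinates of these limits are
$$\tfrac1{40}(1,27,9,3),\qquad\tfrac1{40}(3,1,27,9),\qquad\tfrac1{40}(9,3,1,27).$$
Fix $c$ so small that $a_i$ crosses $a_{i+1}$ for $i=1,2,3$ and no $a_i$ is horizontal.

### 4.2 A family of balls

In $\mathbb R^4$, with coordinates $(x,y,z,w)$, put
$$D_{\theta,\kappa}=\{x^2+y^2+\kappa(z-\theta xy)^2+w^2\le16\}.$$
Let $(\theta,\kappa)$ run along the two segments from $(0,1)$ to $(1,1)$ to $(1,\kappa_0)$. The points $(v_i,0)$ remain in the interior throughout.

The substitution $z\mapsto z-\theta xy$ turns $D_{\theta,\kappa}$ into an ellipsoid. It turns $a_i\times\mathbb R$ into an affine plane through an interior point. So $a_i\times\mathbb R$ is transverse to every $\partial D_{\theta,\kappa}$ on the path.

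On $a_i$ we have $|z-xy|=3^ic|t|$. Choose $\kappa_0$ so large that $(a_i\times\mathbb R)\cap D_{1,\kappa_0}$ lies in $\{|x-x_i|<\frac14\}$. By compactness, $a_i\times\mathbb R$ has an open neighbourhood $\mathcal O_i$ in the space of affine planes whose members

* meet every $\partial D_{\theta,\kappa}$ on the path, and do so transversely;
* meet $D_{1,\kappa_0}$ only within $\{|x-x_i|<\frac12\}$.

### 4.3 Dense bundles of lines

Identify the space of non-horizontal lines with $\mathbb L=\mathbb R^2\times\mathbb R^2$, where $(p,r)$ is the line $\{(p+zr,z):z\in\mathbb R\}$. Let $|\cdot|$ be the Euclidean norm on $\mathbb L$. The quadratic form $\omega(p,r)=\det(p,r)$ has signature $(2,2)$. Write $\langle\ ,\ \rangle$ for its symmetric bilinear form, so that $\omega(\nu)=\langle\nu,\nu\rangle$.

Lines $\ell,\ell'$ are coplanar exactly when $\omega(\ell'-\ell)=0$. Among coplanar pairs, crossing is an open condition.

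The null cone $\mathcal N=\{\nu\ne0:\omega(\nu)=0\}$ is a smooth hypersurface with tangent space $\nu^\perp$ at $\nu$. Every nonempty open subset of $\mathcal N$ spans $\mathbb L$, and a quadratic form vanishing on such a subset is a multiple of $\omega$.

Choose open Euclidean balls $\Omega_i\subset\mathbb L$ centred at $a_i$, with disjoint closures. Take them so small that every $\ell\in\overline\Omega_i$ meets $\operatorname{int}\Delta$, misses $v_j$ for $j\ne i$, and satisfies $\ell\times\mathbb R\in\mathcal O_i$. Put $\Omega=\bigcup\Omega_i$.

**(C)** *Every line of $\overline\Omega$ crosses some line of $\Omega$.*

Indeed, $\ell$ lies in $\operatorname{int}\Delta$ for an open interval of heights $z$. It crosses $\ell+(-zr,r)$ for all such $z$ and all $r\ne0$. These vectors $(-zr,r)$ span $\mathbb L$ and are closed under nonzero scaling. So even if $\ell\in\partial\Omega_i$, one of them points into $\Omega_i$.

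Choose distinct lines $b_i,b_i'\in\Omega_i$ through $v_i$, and call them *partners*. Choose them generically, so that lines with different indices are skew. Then choose a dense sequence $\ell_1,\ell_2,\dots$ in $\Omega$, each term skew to these eight lines and to all earlier terms. Put
$$\Lambda_N=\{b_1,b_1',\dots,b_4,b_4',\ell_1,\dots,\ell_N\}.$$

For $\ell\in\Lambda_N$ other than the $b_i'$, put $P_\ell=\ell\times\mathbb R$. Let $g_i$ be a unit normal to the plane containing $b_i$ and $b_i'$, and put
$$P_{b_i'}=\{(p+\tau wg_i,\,w):p\in b_i',\ w\in\mathbb R\}.$$
Then $P_{b_i}\cap P_{b_i'}=\{(v_i,0)\}$, and $P_\ell\cap\{w=0\}=\ell$ for all $\ell$. Choose $\tau=\tau_N>0$ so small that $P_{b_i'}\in\mathcal O_i$ and that planes of non-partners are disjoint within every $D_{\theta,\kappa}$ on the path. Define
$$G_N=\partial D_{0,1}\cap\bigcup_{\ell\in\Lambda_N}P_\ell .$$
This is a round link in the sphere of radius $4$, with four linked pairs and $N$ isolated components.

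**Lemma 4.1.** *The link $G_N$ is smoothly isotopic to $L_{4,N}$.*

*Proof.* Along the path, the planes are transverse to $\partial D_{\theta,\kappa}$ and pairwise disjoint on it. So the link type of the intersection is constant.

In $\partial D_{1,\kappa_0}$, the three 2-spheres $x=-\frac32$, $x=0$, $x=\frac32$ separate the four sublinks corresponding to $\Omega_1,\dots,\Omega_4$. Hence $G_N$ is the split union of these sublinks. In $G_N$ each of them is round and has exactly one linked pair. By Theorem A, each is isotopic to some $L_{1,n_i}$. ∎

## 5. Proof of Theorem B

### 5.1 Rigidity of the weaving

A *motion* of $\Lambda_N$ is a continuous path of maps $\varphi_t\colon\Lambda_N\to\mathbb L$, starting at the inclusion, such that at all times:

* **(M1)** the images of distinct non-partners do not meet in $\operatorname{int}\Delta$;
* **(M2)** $\varphi_t(b_i)$ and $\varphi_t(b_i')$ pass through $v_i$;
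* **(M3)** $\varphi_t(b_1)=b_1$, and $\varphi_t(b_2)$ lies in the plane spanned by $b_2$ and $v_4$.

Condition (M3) fixes the ratios $s_2:s_3:s_4$ on $\varphi_t(b_1)$ and $s_1:s_3$ on $\varphi_t(b_2)$. Its purpose is to remove the projective transformations that are diagonal in barycentric coordinates.

Define $\varepsilon_N>0$ by
$$\varepsilon_N^3=\max_{\ell\in\overline\Omega}\operatorname{dist}(\ell,\Lambda_N).$$
Then $\varepsilon_N\to0$.

**Proposition 5.1.** *For all large $N$, every motion satisfies $|\varphi_t(\ell)-\ell|<\varepsilon_N$ for all $t$ and all $\ell\in\Lambda_N$.*

*Proof.* Suppose this fails for infinitely many $N$. For these $N$, stop a motion at the first time its maximal displacement equals $\varepsilon_N$, and call the resulting map $\varphi^N$. For $\ell\in\overline\Omega$, let $\hat\ell$ be a nearest point of $\Lambda_N$, with ties broken by a fixed order. Put
$$u_N(\ell)=\frac{\varphi^N(\hat\ell)-\hat\ell}{\varepsilon_N}.$$
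Then $\sup|u_N|=1$. After passing to a subsequence, $u_N$ converges weak-$*$ in $L^\infty(\Omega)$ to some $u$. We show that $u$ is an infinitesimal projective transformation, that the convergence is uniform, and that $u=0$. This will be a contradiction.

*Step 1: the basic inequality.* Let $\mathcal C\subset\overline\Omega\times\Omega$ be a compact set of crossing pairs $(\ell,\ell+\nu)$. Suppose some $e\in\mathbb L$ has $\langle\nu,e\rangle>0$ throughout $\mathcal C$. Such an $e$ exists whenever $\mathcal C$ lies close enough to a single crossing pair. Let $\gamma_N\to0$ in $\mathbb L$, with $\ell+\gamma_N\in\overline\Omega$ throughout $\mathcal C$. We claim that for each choice of sign, uniformly on $\mathcal C$,
$$\pm\langle\nu,u_N(\ell+\gamma_N)\rangle\le\pm\langle\nu,u_N(\ell+\gamma_N+\nu\pm\varepsilon_N^2e)\rangle+O(\varepsilon_N).\tag{1}$$

Let $k,k'\in\Lambda_N$ be the chosen nearest points to the two arguments of $u_N$. Then $k'-k=\nu\pm\varepsilon_N^2e+O(\varepsilon_N^3)$. Hence
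$$\omega(k'-k)=\pm2\varepsilon_N^2\langle\nu,e\rangle+O(\varepsilon_N^3)$$
has sign $\pm$ for large $N$.

During the stopped motion this pair stays within $o(1)$ of $\mathcal C$. If it were ever coplanar, it would cross. It is not a pair of partners, since it starts skew, so (M1) forbids this. Therefore
$$\omega\big(\varphi^N(k')-\varphi^N(k)\big)=2\varepsilon_N\langle\nu,u_N(k')-u_N(k)\rangle+O(\varepsilon_N^2)$$
also has sign $\pm$. This proves (1).

*Step 2: the weak limit is projective.* Let $(\ell_0,\ell_0+\nu_0)\in\Omega\times\Omega$ be a crossing pair. Integrate (1), with $\gamma_N=0$, against nonnegative test functions of $\ell$, and pass to the limit. Using both signs, we find that for every $\nu\in\mathcal N$ near $\nu_0$,
$$\langle\nu,u(\ell+\nu)-u(\ell)\rangle=0\tag{2}$$
for almost every $\ell$ in a fixed neighbourhood of $\ell_0$.

Replace $\nu$ by $t\nu$, divide by $t$, and differentiate at $t=1$. This gives $\langle\nu,\partial_\nu u\rangle=0$ as distributions near $\ell_0+\nu_0$, for an open set of $\nu\in\mathcal N$. By (C), every point of $\Omega$ occurs as $\ell_0+\nu_0$. So the distribution-valued quadratic form $\nu\mapsto\langle\nu,\partial_\nu u\rangle$ is a multiple of $\omega$ on $\Omega$. This is the conformal Killing equation.

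By the infinitesimal Liouville theorem [S, Chapter 1], the smooth conformal Killing fields on a connected open subset of $\mathbb R^{2,2}$ form a 15-dimensional space of polynomial vector fields. Mollification shows that distributional solutions belong to the same space.

The Lie algebra $\mathfrak{sl}_4(\mathbb R)$ of infinitesimal projective transformations acts faithfully on lines and preserves coplanarity. Its vector fields therefore satisfy (2) for all $\ell\in\mathbb L$ and $\nu\in\mathcal N$, and so are conformal Killing fields. By dimension they are all of them. Thus $u=\xi_i$ almost everywhere on $\Omega_i$, for some $\xi_i\in\mathfrak{sl}_4(\mathbb R)$.

Apply (2) near the crossing pair $(a_i,a_{i+1})$. It gives
$$\langle\nu,\xi_i(\ell)\rangle=\langle\nu,\xi_{i+1}(\ell+\nu)\rangle=\langle\nu,\xi_{i+1}(\ell)\rangle$$
for all $\ell$ near $a_i$ and a spanning set of vectors $\nu$. Hence all the $\xi_i$ equal a single $\xi$.

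*Step 3: the convergence is uniform.* Put $f_N=u_N-\xi$. This sequence is bounded, tends weak-$*$ to zero, and satisfies (1). It suffices to show, along any subsequence, that $f_N(k_N)\to0$ whenever $k_N\to\ell_*$ in $\overline\Omega$.

By (C) there are $\nu_1,\nu_2\in\mathcal N$ such that $\ell_*$ crosses $\ell_*+\nu_1\in\Omega$, which in turn crosses $\ell_*+\nu_1+\nu_2\in\Omega$. Perturb $\nu_2$ so that it is not proportional to $\nu_1$. Choose neighbourhoods $\mathcal N_1,\mathcal N_2\subset\mathcal N$ of $\nu_1,\nu_2$ so small that the following hold for $\nu\in\overline{\mathcal N}_1$ and $\nu'\in\overline{\mathcal N}_2$.

* Step 1 applies to the pairs $(\ell_*,\ell_*+\nu)$, with a vector $e$.
* Step 1 applies to the pairs $(\ell_*+\nu,\ell_*+\nu+\nu')$, with a vector $e'$.
* The map $(\nu,\nu')\mapsto\ell_*+\nu+\nu'$ is a submersion. This is possible because $\nu_1^\perp\ne\nu_2^\perp$.

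Integrals over $\mathcal N$ are taken with respect to Euclidean surface measure. We claim that for every $\psi\in C_c^\infty(\mathcal N_1)$ and every sequence $\gamma_N\to0$,
$$A_N:=\int\psi(\nu)f_N(\ell_*+\gamma_N+\nu)\,d\nu\longrightarrow0.\tag{3}$$

By linearity we may assume $\psi\ge0$. Let $\psi'\in C_c^\infty(\mathcal N_2)$ be nonnegative, and put $\bar\nu'=\int\psi'(\nu')\nu'\,d\nu'$. Integrating (1) over the second family of pairs gives
$$\pm\langle\bar\nu',A_N\rangle\le\pm\iint\psi(\nu)\psi'(\nu')\big\langle\nu',f_N(\ell_*+\gamma_N+\nu+\nu'\pm\varepsilon_N^2e')\big\rangle\,d\nu\,d\nu'+O(\varepsilon_N).$$
By the submersion property, the double integral equals
$$\int\big\langle F(\ell-\gamma_N\mp\varepsilon_N^2e'),f_N(\ell)\big\rangle\,d\ell$$
for a fixed $F\in C_c^\infty(\Omega;\mathbb L)$. This tends to zero, since the translates of $F$ converge in $L^1$. So $\langle\bar\nu',A_N\rangle\to0$. The vectors $\bar\nu'$ span $\mathbb L$, which proves (3).

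Now integrate (1) over the first family against $\psi\ge0$, taking $\gamma_N=k_N-\ell_*$. With $\bar\nu=\int\psi(\nu)\nu\,d\nu$, we get
$$\pm\langle\bar\nu,f_N(k_N)\rangle\le\pm\int\psi(\nu)\big\langle\nu,f_N(k_N+\nu\pm\varepsilon_N^2e)\big\rangle\,d\nu+O(\varepsilon_N).$$
The right side tends to zero by (3), applied to $\psi$ times each coordinate of $\nu$. The vectors $\bar\nu$ span $\mathbb L$, so $f_N(k_N)\to0$.

Thus $u_N\to\xi$ uniformly on $\overline\Omega$, and $\sup_{\overline\Omega}|\xi|=1$.

*Step 4: the limit is zero.* Conditions (M2) and (M3) confine lines to affine subspaces of $\mathbb L$. By Step 3, $\xi$ is tangent to these subspaces at the lines $b_i,b_i'$.

By (M2), the velocity of the point $v_i$ under $\xi$ is parallel to both $b_i$ and $b_i'$, so it vanishes. Hence $\xi=\operatorname{diag}(\alpha_1,\dots,\alpha_4)$ in homogeneous barycentric coordinates. By (M3), $\alpha_2=\alpha_3=\alpha_4$ and $\alpha_1=\alpha_3$. So $\xi=0$, contradicting Step 3. ∎

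The next lemma will exclude degenerations.

**Lemma 5.2.** *The following holds for all large $N$. Suppose $\varphi\colon\Lambda_N\to\mathbb L$ moves every line by at most $\varepsilon_N$, and a plane $\Pi\subset\mathbb R^3$ contains $\varphi(\ell)$. Then $\Pi$ meets $\varphi(\ell_j)$ in $\operatorname{int}\Delta$ for some $j\le N$ with $\ell_j\ne\ell$.*

*Proof.* Otherwise take a sequence of counterexamples with $N\to\infty$, $\ell\to\ell_*\in\overline\Omega$ and $\Pi\to\Pi_*\supset\ell_*$. By (C), some $\ell'\in\Omega$ crosses $\ell_*$. Rotate $\ell'$ slightly about the crossing point so that it is transverse to $\Pi_*$.

Choose $\ell_{j(N)}\in\Lambda_N$ converging to $\ell'$. For large $N$ this line differs from $\ell$, and its image meets $\Pi$ near the crossing point. This is a contradiction. ∎

### 5.2 From round isotopies to motions

**Proposition 5.3.** *For all large $N$, throughout any path of round links starting at $G_N$, the plane of every component meets the convex hull of the four nodes.*

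*Proof.* Take $N$ large enough for Proposition 5.1 and Lemma 5.2. Also require that all lines within $\varepsilon_N$ of $\overline\Omega_i$ meet $\operatorname{int}\Delta$ and miss $v_j$ for $j\ne i$.

Let the path have planes $P_\ell(t)$, $t\in[0,1]$. Linking numbers are constant, so there are always exactly four nodes $v_i(t)$, and they vary continuously. Choose affine maps $F_{\ell,t}\colon\mathbb R^4\to\mathbb R^2$, continuous in $t$, with zero sets $P_\ell(t)$. For weights $\lambda_i\ge0$ with sum $1$, define an affine subspace of $\mathbb R^3$ in barycentric coordinates by
$$Z_\ell(t,\lambda)=\Big\{s:\ \sum_i\lambda_is_i\,F_{\ell,t}(v_i(t))=0\Big\}.$$

A point $s\in\operatorname{int}\Delta$ belongs to $Z_\ell(t,\lambda)$ exactly when
$$\frac{\sum\lambda_is_iv_i(t)}{\sum\lambda_is_i}\in P_\ell(t).\tag{4}$$
The point in (4) is in the convex hull of the nodes, hence in the ball. So the sets $Z_\ell(t,\lambda)$ always satisfy (M1), and they clearly satisfy (M2). For $t=0$ and equal weights, $Z_\ell=\ell$.

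Changing positive weights rescales the homogeneous coordinates $s_i$. So if $Z_{b_1}$ and $Z_{b_2}$ are lines meeting $\operatorname{int}\Delta$ for some positive weights at time $t$, there are unique positive weights $\lambda(t)$ for which (M3) holds. Indeed, its first part determines $\lambda_2:\lambda_3:\lambda_4$, and its second part determines $\lambda_1:\lambda_3$. This hypothesis is open in $t$, and $\lambda(t)$ is continuous where defined.

Let $J$ be the set of $t_1$ such that $\lambda(t)$ is defined on $[0,t_1]$ and $\varphi_t(\ell)=Z_\ell(t,\lambda(t))$ is a motion there. It contains $0$. Put $t_*=\sup J$. By Proposition 5.1 we can choose $t_k\in J$ tending to $t_*$ such that $\lambda(t_k)\to\lambda^*$ and $\varphi_{t_k}\to\varphi^*$, where $\varphi^*$ moves each line by at most $\varepsilon_N$.

By continuity, $\varphi^*(\ell)\subset Z_\ell(t_*,\lambda^*)$. Equality holds, for otherwise $Z_\ell(t_*,\lambda^*)$ would contain a plane through $\varphi^*(\ell)$, and Lemma 5.2 would contradict (M1). Moreover every $\lambda^*_i$ is positive. If $\lambda_i^*=0$, then every $Z_\ell(t_*,\lambda^*)$ would contain $v_i$, which fails for $\ell=b_j$ with $j\ne i$.

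Since $\varphi^*$ satisfies (M3), it follows that $\lambda(t)$ is defined near $t_*$ and that $\lambda(t_*)=\lambda^*$. The two equations defining each $Z_\ell(t_*,\lambda^*)$ cut out a non-horizontal line, so for $t$ near $t_*$ they define a continuously varying non-horizontal line. The motion therefore extends over a neighbourhood of $t_*$ in $[0,1]$. Hence $J=[0,1]$.

By Proposition 5.1, every $\varphi_t(\ell)$ meets $\operatorname{int}\Delta$. Now (4) gives the assertion. ∎

**Proof of Theorem B.** It suffices to work in $S^3$. Stereographic projection from a point off the links in question gives links in $\mathbb R^3$, and a round isotopy in $\mathbb R^3$ is also one in $S^3$.

Let $N$ be large. No round isotopy of $G_N$ ends with an isolated component separated from the eight linked components by a round sphere. The hyperplane of such a sphere would separate the flat disc of that component from the convex hull of the nodes, contrary to Proposition 5.3.

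Given $m\ge4$ with $N=m+n-4$ large, add a small round meridian to $m-4$ of the isolated components of $G_N$. By Lemma 4.1, the result lies in $\mathcal R(L_{m,n})$. It cannot be joined to a round link whose pieces lie in disjoint round balls, because forgetting the added meridians would give an isotopy just excluded. So $\mathcal R(L_{m,n})$ is disconnected.

Finally we count components. Consider a link in $\mathcal M_{4,N}$ for which the eight sets $Z_{b_i},Z_{b_i'}$, formed with positive weights, are lines meeting $\operatorname{int}\Delta$. For each $i$, choose points $s\in Z_{b_i}$ and $s'\in Z_{b_i'}$ in $\operatorname{int}\Delta$, and put
$$H_i=\max_{j,k\ne i}\log\frac{s_js_k'}{s_ks_j'},\qquad H=H_1+H_2+H_3+H_4.$$
The number $H$ does not depend on the points, the weights, or the labelling of the components.

For $G_N$ it is positive and depends only on the eight lines $b_i,b_i'$. It tends to zero as the partners approach each other, so different choices give infinitely many values. By Proposition 5.1 and the proof of Proposition 5.3, $H$ is defined on the whole path component of $G_N$, and its variation there tends to zero as $N\to\infty$.

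Fix any $r$ choices of the eight lines with distinct values of $H$. For all large $N$, the resulting links lie in $r$ distinct components of $\mathcal R(L_{4,N})$. ∎

## References

[BB1] R. Boyd and C. Bregman, *The embedding space of a Hopf link*, arXiv:2504.21806.

[BB2] R. Boyd and C. Bregman, *Embedding spaces of split links*, arXiv:2207.00619.

[BH] T. Brendle and A. Hatcher, *Configuration spaces of rings and wickets*, Comment. Math. Helv. 88 (2013), 131–162.

[CH] A. Coward and J. Hass, *Topological and physical link theory are distinct*, Pacific J. Math. 276 (2015).

[DK] C. Damiani and S. Kamada, *On the group of ring motions of an H-trivial link*, arXiv:1804.02133.

[FS] M. Freedman and R. Skora, *Strange actions of groups on spheres*, J. Differential Geom. 25 (1987), 75–98.

[G+] X. Goaoc, A. Hubard, R. de Joannis de Verclos, J.-S. Sereni and J. Volec, *Limits of order types*, Proc. 31st Symposium on Computational Geometry, 2015.

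[GRW] S. Galatius and O. Randal-Williams, *Homological stability for moduli spaces of high dimensional manifolds. I*, J. Amer. Math. Soc. 31 (2018), 215–264; arXiv:1403.2334.

[H] A. Hatcher, *A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$*, Ann. of Math. 117 (1983), 553–607.

[HK] A. Havens and R. Koytcheff, *Spaces of knots in the solid torus, knots in the thickened torus, and links in the 3-sphere*, arXiv:2008.03192.

[S] M. Schottenloher, *A Mathematical Introduction to Conformal Field Theory*, 2nd ed., Lecture Notes in Physics 759, Springer, 2008.
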